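# A short proof of the stress estimates for a rigid particle near a wall in planar Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Xu and Zhang proved upper and lower bounds for the stress between a free rigid particle and a nearby wall. We give a short proof of these bounds. It compares the stream function with its cubic Hermite interpolant across the gap, and uses an exact orthogonality on each vertical segment. One argument covers all boundary data that are $C^{2,\alpha}$ near the contact point. It also improves several of the known rates.

## 1. The problem and the results

Let $D\subset\mathbb R^2$ be a bounded $C^3$ domain. Let $D_1^0\subset D$ be a convex $C^3$ domain that touches $\partial D$ only at the origin. Put $D_1=D_1^0+(0,\varepsilon)$ and $\Omega=D\setminus\overline{D_1}$. For $|x|\le 2R$ the wall and the particle are the graphs $y=h(x)$ and $y=\varepsilon+h_1(x)$, where
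$$h=\kappa x^2+O(|x|^3),\qquad h_1=\kappa_1x^2+O(|x|^3),\qquad \kappa_0:=\kappa_1-\kappa>0 .$$
The gap has width $\delta(x)=\varepsilon+h_1-h\asymp\varepsilon+x^2$. The neck is $\Omega_r=\{|x|<r,\ h<y<h+\delta\}$, and $\Gamma_r$ is its bottom. A superscript $0$ refers to $\varepsilon=0$.

Write $e(u)=\frac12(\nabla u+\nabla u^T)$ and $\sigma[u,p]=2\mu e(u)-p\,\mathrm{Id}$. The rigid motions are spanned by $\xi_1=(1,0)$, $\xi_2=(0,1)$ and $\xi_3=(y,-x)$. Given $\varphi$ with zero flux through $\partial D$, let $u\in H^1(D)$ and $p$ solve
$$
\begin{gathered}
\mu\Delta u=\nabla p,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial D,\\
e(u)=0\ \text{ in }D_1,\qquad \int_{\partial D_1}\xi_\beta\cdot\sigma[u,p]\nu=0\quad(\beta=1,2,3),
\end{gathered}\tag{1}
$$
where $\nu$ is the outer normal of $D_1$. Fix $0<\alpha<1$. Throughout, $\varepsilon$ is small, and constants depend only on $\mu,\alpha,R,D$ and $D_1^0$.

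### Known results

Ammari, Kang, Kim and Yu [2] found the blow-up rate $\varepsilon^{-1/2}$ for two discs. Two convex particles were treated by Li and Xu [11] and by Dong, Li, Teng and Zhang [4]. For problem (1), the best results I know are those of Li, Xu and Zhang [12]. They state the following bounds in $\Omega_R$, together with boundedness of $\nabla u$ and $p$ outside $\Omega_R$.

| $\varphi$ on $\Gamma_{2R}$ | bound for $\nabla u$ | bound for $\operatorname{osc}p$ | in [12] |
|---|---|---|---|
| $(1,0)$ or $(0,1)$ | $\delta^{-1/2}$ | $\varepsilon^{-1}$ | Thm 1.4 |
| $(x^l,0)$ | $\delta^{-1/2}$ | $\varepsilon^{-1}$ if $l=1$; $\varepsilon^{-3/2}$ if $l\ge2$ | Thm 1.8 |
| $(0,x^l)$ | $\delta^{-1}$ if $l=1$; $\delta^{-1/2}$ if $l\ge2$ | $\varepsilon^{-3/2}$ if $l\le2$; $\varepsilon^{-1}$ if $l\ge3$ | Thm 1.9 |

Their Theorems 1.10 and 1.11 give $|\nabla u(0,\varepsilon/2)|\ge c\,\varepsilon^{-1/2}$ when a certain blow-up factor is nonzero. These cover the constant data, $(x^l,0)$ with $l\ge2$, and $(0,x^l)$ with $l\ge3$.

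The proof in [12] is written for exactly quadratic $h$ and $h_1$. It splits $u$ into four Dirichlet solutions and builds an approximate velocity and pressure for each one and for each class of data. It controls the errors by an energy iteration of about $\delta^{-1/2}$ steps. It then computes and inverts the resistance matrix asymptotically. The later paper [4] follows the same scheme.

### What is proved here

**Theorem 1.** Suppose $N:=\|\varphi\|_{C^{1,\alpha}(\partial D)}+\|\varphi\|_{C^{2,\alpha}(\Gamma_{2R})}<\infty$. With a suitable choice of the additive constant in $p$,
$$|\nabla u|\le \frac{CN}{\sqrt{\delta(x)}},\quad |p|\le\frac{CN}{\delta(x)}\quad\text{in }\Omega_R,\qquad |\nabla u|+|p|\le CN\quad\text{in }\Omega\setminus\Omega_R .$$

For the data in the table we have $N\le C_l\|\varphi\|_{C^{1,\alpha}(\partial D)}$. So Theorem 1 contains Theorems 1.4, 1.8 and 1.9 of [12]. It replaces every $\varepsilon^{-3/2}$ in the table by $\varepsilon^{-1}$. It also shows that the gradient rate $\varepsilon^{-1}$ allowed there for $\varphi=(0,x)$ does not occur.

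On $\Gamma_{2R}$ we regard $\varphi=(\varphi^1,\varphi^2)$ as a function of $x$. Define the rigid motion $\xi_\varphi=\varphi(0)-(\varphi^2)'(0)\,\xi_3$.

**Theorem 2.** Suppose also that $\varphi-\xi_\varphi=(O(x^2),O(|x|^{2+\alpha}))$ on $\Gamma_{2R}$. There is a unique $u^*\in H^1(D)$ that vanishes in $D_1^0$, equals $\varphi-\xi_\varphi$ on $\partial D$, and solves the Stokes equations in $\Omega^0$ with some pressure $p^*$. The integrals
$$Q^*_\beta=\int_{\partial D_1^0}\xi_\beta\cdot\sigma[u^*,p^*]\nu\qquad(\beta=1,3)$$
converge, and
$$\lim_{\varepsilon\to0}\sqrt\varepsilon\;\partial_yu^1(0,\varepsilon/2)=\frac{\sqrt{\kappa_0}}{\pi\mu}\Big(Q_1^*-(\kappa_1+\kappa)Q_3^*\Big).$$

The bracket is the blow-up factor of [12], as we check in §4. So Theorem 2 contains their Theorems 1.10 and 1.11.

The main novelty is the proof. It needs no splitting into Dirichlet problems, no approximate pressure, no matrix inversion, no long iteration and no separate cases for $\varphi$. An appendix, which the two theorems do not use, treats the intermediate Proposition 1.1 and Theorem 1.5 of [12].

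**Credit.** The cubic stream function is Reynolds' lubrication profile. Its use as a test function and as the minimizer of a reduced energy goes back to Hillairet [9] and Gérard-Varet and Hillairet [6, 7]; see also [10]. Following a Caccioppoli inequality by a rescaling is standard in this subject [3, 11]. Cancellation by parity and the form of the blow-up factor appear in [12].

## 2. Preparation

We quote two classical facts.

**(E)** On a bounded Lipschitz domain, $H^{1/2}$ boundary data with zero flux have a divergence-free $H^1$ extension, with a bound on its norm [5, §III.3].

**(S)** Let $(u,p)$ be a weak solution of the Stokes equations in $U\cap B_{2\rho}$. Here $U$ is a $C^3$ domain and $B_{2\rho}$ is a small ball centred in $\overline U$. For $k=1,2$,
$$\|u\|_{C^{k,\alpha}(U\cap B_\rho)}+\inf_c\|p-c\|_{C^{k-1,\alpha}(U\cap B_\rho)}\le C\big(\|u\|_{H^1(U\cap B_{2\rho})}+\|u\|_{C^{k,\alpha}(\partial U\cap B_{2\rho})}\big).$$
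The constant depends only on $\mu,\alpha,\rho$ and the local $C^3$ character of $U$. This is the local Schauder estimate [1, 8]. We use it only on domains of unit thickness.

### Normalization

By scaling, take $\mu=1$ and $N\le1$. Subtracting $\xi_\varphi$ from $u$ and $\varphi$ preserves (1) and changes $\nabla u$ by a bounded matrix. So we may assume $\xi_\varphi=0$. Then, for bounded constants $c_1$ and $c_3$,
$$\varphi^1=c_1x+O(x^2),\qquad f(x):=\int_0^x(h'\varphi^1-\varphi^2)=c_3x^3+O(|x|^{3+\alpha}).\tag{2}$$
Also $f'=O(x^2)$ and $f''=O(|x|)$.

Let $V$ be the space of divergence-free fields in $H_0^1(D)$ that are rigid in $D_1$. For $v\in V$ we have $2\int_De(u):e(v)=\int_D\nabla u:\nabla v$. Hence (1) gives
$$\int_D\nabla u:\nabla v=0\qquad(v\in V).\tag{3}$$

In the neck write $u=\nabla^\perp\psi:=(\psi_y,-\psi_x)$, with $\psi(0,0)=0$. By (S), $\psi$ is $C^2$ up to the boundary.

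### Cubics

Put $t=(y-h)/\delta$, and let $\pm$ denote values at the top and bottom of the neck. The *four traces* of a function $\phi$ are $\phi^\pm$ and $\phi_y^\pm$. A *cubic* is a function on $\Omega_{2R}$ that is a polynomial of degree at most three in $y$. There is exactly one cubic with four given traces. Set
$$S_\phi=\phi_y^+-\phi_y^-,\qquad T_\phi=\phi^+-\phi^--\tfrac\delta2(\phi_y^++\phi_y^-).$$

**Lemma 3.** Let $K$ be a cubic.

(a) For every $\phi$ that is $C^2$ in $y$,
$$\int_h^{h+\delta}\phi_{yy}K_{yy}\,dy=\frac{S_\phi S_K}{\delta}+\frac{12\,T_\phi T_K}{\delta^3}.\tag{4}$$
In particular, this integral depends only on the four traces of $\phi$.

(b) Suppose each of the four functions $g=K^\pm,\ \delta K_y^\pm$ satisfies $|g^{(j)}|\le M\delta^{m-j/2}$ for $j\le2$. Then $|\partial_x^j\partial_y^kK|\le CM\delta^{m-k-j/2}$ for $j\le2$ and all $k$.

*Proof.* (a) The function $K_{yy}$ is a combination of $1$ and $1-2t$. These are orthogonal, with squared norms $\delta$ and $\delta/3$. Integration gives $\int\phi_{yy}\,dy=S_\phi$ and $\int(1-2t)\phi_{yy}\,dy=2T_\phi/\delta$.

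(b) $K$ is a sum of four terms, each being one of the functions $g(x)$ times a fixed polynomial in $t$. Differentiate, using $t_y=1/\delta$, $|t_x|\le C\delta^{-1/2}$, $|t_{xx}|\le C/\delta$, $|\delta'|\le C\delta^{1/2}$ and $|\delta''|\le C$. ∎

We need one cubic for the wall and one for the particle.

The bottom traces of $\psi$ are $f$ and $\varphi^1$. Let $G$ be the cubic with these bottom traces and zero top traces. It satisfies (b) with $m=3/2$ and $M=C$.

The stream functions of the rigid motion $a\xi_1+b\xi_2+\omega\xi_3$ are the polynomials
$$P=q+a\big(y-\tfrac\varepsilon2\big)-bx+\tfrac\omega2(x^2+y^2).$$
We give them the norm
$$\|P\|=\frac{|q|}{\varepsilon}+\frac{|b|}{\sqrt\varepsilon}+|a|+|\omega| .$$
Let $K_P$ be the cubic with the top traces of $P$ and zero bottom traces. It satisfies (b) with $m=1$ and $M=C\|P\|$. Its quantities $S$ and $T$ are
$$S_P=a+\omega(\varepsilon+h_1),\qquad T_P=q-bx+\tfrac a2(h_1+h)+\tfrac\omega2\big(x^2+h(\varepsilon+h_1)\big).\tag{5}$$

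Define $A(\phi,K)=\int_{\Omega_R}\phi_{yy}K_{yy}$. By (4), this is a one-dimensional integral.

**Lemma 4.** $A(K_P,K_P)\ge c\,\varepsilon^{-1/2}\|P\|^2$ and $|A(G,K_P)|\le C\|P\|$.

*Proof.* Put $x=\sqrt\varepsilon\,s$ with $|s|\le1$. Then $\delta\asymp\varepsilon$, and up to errors $O(\sqrt\varepsilon\|P\|)$,
$$S_P=a,\qquad \frac{T_P}\varepsilon=\frac q\varepsilon-\frac b{\sqrt\varepsilon}\,s+\frac{(\kappa_1+\kappa)a+\omega}2\,s^2 .$$
Since $1,s,s^2$ are linearly independent,
$$A(K_P,K_P)\ge c\,\varepsilon^{-1/2}\int_{-1}^1\big(S_P^2+(T_P/\varepsilon)^2\big)\,ds\ge c\,\varepsilon^{-1/2}\|P\|^2 .$$

Next, $S_G=-\varphi^1=O(\delta^{1/2})$ and $T_G=-f-\delta\varphi^1/2=O(\delta^{3/2})$. So the terms of $A(G,K_P)$ that contain $q$ or $b$ are at most
$$C\int_{-R}^R\big(|q|\delta^{-3/2}+|b|\delta^{-1}\big)dx\le C\|P\|.$$

Now let $q=b=0$. Replace $h,h_1,\varphi^1,f$ by $\kappa x^2,\kappa_1x^2,c_1x,c_3x^3$. Then $\delta^{-1},S_P,T_P$ become even and $S_G,T_G$ become odd, so the integral vanishes. These five factors are bounded by constant multiples of $\delta^{-1}$, $\|P\|$, $\|P\|\delta$, $\delta^{1/2}$ and $\delta^{3/2}$. By (2) and (5), the replacement changes each by at most $C\delta^{\alpha/2}$ times its bound. The total error is therefore at most $C\|P\|\int_{-R}^R\delta^{(\alpha-1)/2}dx\le C\|P\|$. ∎

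### Test fields

Let $\chi(x)$ be a cutoff on $\Omega_{2R}$ that equals $1$ for $|x|\le R$ and $0$ for $|x|\ge3R/2$. Extend it by zero to $\Omega$. Fix $\zeta\in C_c^\infty(D)$ equal to $1$ near the compact set obtained from $\partial D_1^0$ by removing the arc $\{y=h_1(x),\ |x|<R\}$. Define
$$v_P=\nabla^\perp\big(\chi K_P+(1-\chi)\zeta P\big)\ \text{ in }\Omega,\qquad v_P=\nabla^\perp P\ \text{ in }D_1 .$$
Along a graph, a function and its $y$-derivative determine its whole gradient. Hence $v_P\in V$.

Let $Z_P$ be the matrix $\nabla v_P$ with its largest entry, $\partial_yv_P^1=(K_P)_{yy}$, replaced by zero in $\Omega_R$. By Lemma 3(b),
$$|Z_P|\le C\|P\|\delta^{-1/2}\ \text{ in }\Omega_R,\qquad |Z_P|\le C\|P\|\ \text{ elsewhere}.\tag{6}$$
The neck has height $\delta$, so $\|Z_P\|_{L^2(D)}\le C\|P\|$.

## 3. Proof of Theorem 1

### Step 1. The energy is bounded

Extend $g_1=\nabla^\perp(\chi G)$ by zero to $D$. It is bounded in $H^1(D)$, because $|\nabla g_1|\le C\delta^{-1/2}$ in the neck.

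The remaining boundary data $\varphi-g_1|_{\partial D}$ are independent of $\varepsilon$, have zero flux and vanish on $\Gamma_R$. Fix a small $\rho_0>0$. Apply (E) on $\{z\in D:\operatorname{dist}(z,D_1^0)>\rho_0\}$, with zero data on the new part of the boundary. Extend the resulting field $g_2$ by zero.

With $g=g_1+g_2$ we have $u-g\in V$. So (3) gives
$$\|\nabla u\|_{L^2(D)}\le\|\nabla g\|_{L^2(D)}\le C.\tag{7}$$

### Step 2. The particle moves slowly

From now on, $P$ is the stream function of $u|_{D_1}$, with $q$ chosen so that $P=\psi$ on the top of the neck. Then the cubic
$$H=G+K_P$$
has the same four traces as $\psi$. For any polynomial $\tilde P$ of the above form, test (3) with $v_{\tilde P}$. By Lemma 3(a) we may replace $\psi_{yy}$ by $H_{yy}$ in the main term. This gives the key identity
$$A(K_P,K_{\tilde P})=-A(G,K_{\tilde P})-\int_D\nabla u:Z_{\tilde P}.\tag{8}$$
Take $\tilde P=P$. Lemma 4, (6) and (7) give $c\,\varepsilon^{-1/2}\|P\|^2\le C\|P\|$, that is,
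$$\|P\|\le C\sqrt\varepsilon .\tag{9}$$
Hence $H$ satisfies Lemma 3(b) with $m=3/2$ and $M=C$. In particular,
$$|\nabla H_x|\le C,\qquad |H_{yy}|\le C\delta^{-1/2},\qquad|\nabla H_{yy}|\le C\delta^{-3/2}.\tag{10}$$

### Step 3. The local energy

Put $w=\psi-H$. Both $w$ and $\nabla w$ vanish on the top and bottom of the neck. Fix $|x_0|\le R$ and write
$$d=\delta(x_0),\qquad W_r=\Omega_{2R}\cap\{|x-x_0|<r\},\qquad I(r)=\int_{W_r}|\nabla^2w|^2 .$$
Let $r_0=c_0\sqrt d$, with $c_0$ so small that $r_0\le R$ and $\delta\asymp d$ on $W_{r_0}$. For $r\le r_0$, Poincaré's inequality on vertical segments gives
$$\int_{W_r}\big(d^{-4}w^2+d^{-2}|\nabla w|^2\big)\le CI(r).\tag{11}$$

Take a standard cutoff $\eta(x)$ that equals $1$ on $W_{r/2}$ and vanishes outside $W_r$. Test (3) with $\nabla^\perp\phi$, where $\phi=\eta^4w$. By Lemma 3(a), $\int H_{yy}\phi_{yy}=0$. Therefore
$$\int\nabla^2w:\nabla^2\phi=-\int\big(H_{xx}\phi_{xx}+2H_{xy}\phi_{xy}\big).$$
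Moreover $|\nabla^2\phi-\eta^4\nabla^2w|\le C\eta^2(r^{-1}|\nabla w|+r^{-2}|w|)$. Young's inequality and (11) give
$$I(r/2)\le C\Big(\frac{d^2}{r^2}+\frac{d^4}{r^4}\Big)I(r)+C\int_{W_r}|\nabla H_x|^2.\tag{12}$$
For $r=r_0$ and $r=r_0/2$ this reads $I(r/2)\le Cd\,I(r)+Cd^{3/2}$. Since $I(r_0)\le C$ by (7) and (10), these two applications give
$$I(r_0/4)\le Cd^{3/2}.\tag{13}$$

### Step 4. The pointwise bounds

Fix $\theta>0$ so small that $\theta d\le r_0/4$ for all $x_0$. Dilate $W_{\theta d}$ by $1/d$. It becomes the region between two uniformly $C^3$ graphs at distance $\asymp1$. So (S) with $k=2$ and Poincaré's inequality give, in $W_{\theta d/2}$,
$$|\nabla u|+d|\nabla^2u|+d|\nabla p|\le\frac Cd\Big(\|\nabla u\|_{L^2(W_{\theta d})}+\sum_\pm\big(\|u^\pm\|_{L^\infty}+d\|u^\pm\|_{C^{2,\alpha}}\big)\Big).\tag{14}$$
The norms of $u^\pm$ are taken over $|x-x_0|<\theta d$.

Every term in the bracket is $O(\sqrt d)$. For the first term use (10) and (13). For $u^+$ use (9), and for $u^-$ use $\varphi(0)=0$. Thus
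$$|\nabla u|\le Cd^{-1/2},\qquad|\nabla^2u|+|\nabla p|\le Cd^{-3/2}\qquad\text{in }W_{\theta d/2}.\tag{15}$$

The connected set $\Omega\setminus\Omega_R$ is covered by a bounded number of balls of fixed size on which (S) applies with $k=1$. By (7) and (9), $|\nabla u|$ and the oscillation of $p$ are bounded there. Normalize $p$ to vanish at a point of this set.

In $\Omega_R$, integrate (15) along a curve $t=\text{const}$ from the nearer end of the neck:
$$|p(x,y)|\le C+C\int_{|x|}^R(\varepsilon+s^2)^{-3/2}ds\le\frac{C}{\delta(x)} .$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We identify the leading term of $\nabla u$ and then let $\varepsilon\to0$ in (8).

### The leading term

Let $E$ be the matrix $\nabla u$ with $H_{yy}$ subtracted from the entry $\partial_yu^1$. On $W_{\theta d/2}$ we have $\|E\|_{L^2}\le Cd^{3/4}$ and $|\nabla E|\le Cd^{-3/2}$, by (10), (13) and (15). Compare $E(x_0,y)$ with its mean over the fluid points within distance $\rho=c\,d^{9/8}$. This gives $|E|\le C(\rho^{-1}d^{3/4}+\rho d^{-3/2})$, so
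$$|E|\le C\delta^{-3/8}\quad\text{in }\Omega_R.\tag{16}$$
Since $H_{yy}$ is affine in $y$, its value at $(0,\varepsilon/2)$ is its mean $S_H(0)/\varepsilon=a/\varepsilon+\omega$. Hence
$$\sqrt\varepsilon\,\partial_yu^1(0,\varepsilon/2)=a/\sqrt\varepsilon+o(1).\tag{17}$$

### The touching problem

By (7) and (9), every weak $H^1(D)$ limit point of $u$ has the properties required of $u^*$.

For uniqueness, let $v$ be the difference of two such fields. Its stream function is continuous, and is constant on $\overline{D_1^0}$ and on $\Gamma_{2R}$. These sets meet at the origin, so we may take both constants to be zero. In the neck, multiply the stream function by a standard cutoff equal to $0$ for $|x|\le\rho$ and to $1$ for $|x|\ge2\rho$. The resulting divergence-free fields $v_\rho$ vanish near the cusp, so $\int\nabla v:\nabla v_\rho=0$. By Poincaré's inequality as in (11), $v_\rho\to v$ in $H^1$. Hence $v=0$, and $u\rightharpoonup u^*$ as $\varepsilon\to0$.

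The same continuity argument shows that the stream function $\psi^*$ of $u^*$ has the four traces of $G^0$.

The extra hypothesis on $\varphi$ gives $\varphi^1=O(x^2)$ and $f=O(|x|^{3+\alpha})$. Hence $|G_{yy}|\le C\delta^{(\alpha-1)/2}$. Also $|(K_P)_{yy}|\le C\sqrt\varepsilon/\delta\to0$ for $x\ne0$. Put $\gamma=\min(\alpha,1/4)$. Letting $\varepsilon\to0$ in (16) gives the first bound below:
$$|\nabla u^*|\le C|x|^{\gamma-1},\qquad|p^*|\le C|x|^{\gamma-2}\qquad\text{in }\Omega_R^0.\tag{18}$$
For the second, apply (14) to $u^*$ to get $|\nabla p^*|\le C|x|^{\gamma-3}$, and integrate.

Let $\xi\in\operatorname{span}(\xi_1,\xi_3)$. Then $\xi\cdot\nu=O(|x|)$ near the origin. So (18) shows that $Q_1^*$ and $Q_3^*$ converge absolutely.

Let $v$ be any bounded divergence-free field that is $H^1$ away from the origin, with $v=\xi$ on $\partial D_1^0$ and $v=0$ on $\partial D$. Apply Green's formula on $\Omega^0\setminus\Omega_\rho^0$ to the divergence-free tensors $\sigma[u^*,p^*]$ and $\nabla u^*-p^*\mathrm{Id}$. They have the same traction on $\partial D_1^0$, because $u^*=0$ and $\operatorname{div}u^*=0$ there. The cuts $x=\pm\rho$ have length $O(\rho^2)$, so by (18) they contribute $O(\rho^\gamma)$. Thus
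$$\int_{\partial D_1^0}\xi\cdot\sigma[u^*,p^*]\nu=-\int_{\Omega^0}2e(u^*):e(v)=-\int_{\Omega^0}\nabla u^*:\nabla v,\tag{19}$$
where the volume integrals are limits as $\rho\to0$.

This identifies our factor with that of [12]. For polynomial data, [12] defines $Q_\beta^*$ as we do. For the constant data $\xi_j$, it uses the middle expression in (19). There its field $u_0^*+u_j^*$ is our $u^*+\xi_j$, and $v$ is its bounded Dirichlet solution $u_\beta^*$.

### The limit in (8)

Choose $\tilde P$ with coefficients $(\tilde q,\tilde a,\tilde b,\tilde\omega)=(0,1,0,-\kappa_1-\kappa)$. This cancels the quadratic term in (5), so
$$S_{\tilde P}=1+O(\delta),\qquad T_{\tilde P}=O(\delta^{3/2}).$$
By (4) and (9), the left side of (8) is
$$a\int_{-R}^R\frac{dx}\delta+O\Big(\sqrt\varepsilon\int_{-R}^R\frac{dx}{\sqrt\delta}\Big)=\frac{\pi a}{\sqrt{\kappa_0\varepsilon}}+o(1).$$

The integrand (4) of $A(G,K_{\tilde P})$ is $O(|x|^{\alpha-1})$, uniformly in $\varepsilon$. By dominated convergence and Lemma 3(a),
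$$A(G,K_{\tilde P})\to\int_{-R}^R\Big(\int_h^{h_1}\psi^*_{yy}\,(K^0_{\tilde P})_{yy}\,dy\Big)dx .$$

Next, $Z_{\tilde P}\to Z_{\tilde P}^0$ almost everywhere. By (6), it is uniformly bounded outside $\Omega_\rho$, and $\int_{\Omega_\rho}|Z_{\tilde P}|^2\le C\rho$. So it converges in $L^2(D)$, and
$$\int_D\nabla u:Z_{\tilde P}\to\int_D\nabla u^*:Z^0_{\tilde P}.$$

The two limits add up to $\int_{\Omega^0}\nabla u^*:\nabla v^0_{\tilde P}$. The field $v_{\tilde P}^0$ is bounded by Lemma 3(b). So (8) and (19) yield
$$\frac{\pi a}{\sqrt{\kappa_0\varepsilon}}\to Q_1^*-(\kappa_1+\kappa)Q_3^* .$$
Combining this with (17) and restoring $\mu$ proves Theorem 2. ∎

## Appendix. Two intermediate statements of [12]

Nothing above depends on this appendix. Write $P=P'-bx$. By (4) and the parity argument of Lemma 4,
$$A(K_x,K_x)\ge c\,\varepsilon^{-3/2},\qquad|A(K_{P'},K_x)|\le C\|P'\|\int_{-R}^R\frac{dx}\delta\le C\varepsilon^{-1/2}\|P'\|.\tag{20}$$
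In this appendix $K_x$, $Z_x$ and $v_x$ denote the objects attached to the polynomial $x$.

### The particle velocity ([12, Proposition 1.1])

For locally constant data, the relative velocity satisfies $|a|+|\omega|\le C\sqrt\varepsilon$ and $|b|\le C\varepsilon^{3/2}$.

The first bound is (9). For the second, take $\tilde P=x$ in (8), where now $G=0$. In $\Omega_R$, Lemma 3(b) with $m=1/2$ gives $|Z_x|\le C/\delta$, and $\nabla u:Z_x=E:Z_x$ there. So the right side of (8) is bounded, by (16). Now use (20) and (9).

### General data ([12, Theorem 1.5])

Assume only $\|\varphi\|_{C^{1,\alpha}(\partial D)}\le1$. Let $(u_0,p_0)$ be the Stokes flow with data $\varphi$ and the particle at rest. Put $Q_\beta=\int_{\partial D_1}\xi_\beta\cdot\sigma[u_0,p_0]\nu$ and $\Lambda=|Q_1|+|Q_3|+\sqrt\varepsilon|Q_2|$.

Then $\nabla u$ and the normalized $p$ are bounded outside $\Omega_R$. In $\Omega_R$,
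$$|\nabla(u-u_0)|\le\frac{C\sqrt\varepsilon}{\delta}\big(|Q_1|+|Q_3|+(|x|+\varepsilon)|Q_2|\big),\qquad\operatorname{osc}(p-p_0)\le\frac{C\Lambda}\varepsilon.\tag{21}$$
The statement in [12] has $|x|$ in place of $|x|+\varepsilon$, because the last step of its proof omits a term $\varepsilon^{3/2}|Q_2|/\delta$. We keep that term. The two versions are equivalent for $|x|\ge\varepsilon$.

*Proof of (21).* The field $U=u-u_0\in V$ is the unique solution of
$$\int_D\nabla U:\nabla v=\sum_\beta \lambda_\beta Q_\beta\qquad\Big(v\in V,\ \ v=\sum_\beta \lambda_\beta\xi_\beta\text{ in }D_1\Big).$$
Let $P$ be its polynomial, so that $H=K_P$. Testing with $U-v_P$ and using Lemma 3(a) gives $\|\nabla(U-v_P)\|_{L^2}\le\|Z_P\|_{L^2}\le C\|P\|$. Testing with $U$ gives
$$c\,\varepsilon^{-1/2}\|P\|^2\le A(K_P,K_P)\le\|\nabla U\|_{L^2}^2\le\Lambda\|P\|.$$
So (14) yields $|\nabla U|+\delta|\nabla(p-p_0)|\le C\sqrt\varepsilon\,\Lambda/\delta$. By linearity, only the gradient bound for $(Q_1,Q_2,Q_3)=(0,1,0)$ and $|x_0|\le\sqrt\varepsilon$ remains.

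In that case $\|P\|\le C\varepsilon$. Testing with $v_{P'}$ gives $|A(K_P,K_{P'})|\le C\|P\|\|P'\|$. By (20) and Lemma 4, $\|P'\|\le C\varepsilon^{3/2}$. Hence $|a|+|b|+|\omega|\le C\varepsilon^{3/2}$, and on $W_{r_0}$,
$$|H_{yy}|\le C(|x|+\varepsilon)/\sqrt\varepsilon,\qquad|\nabla H_x|\le C\sqrt\varepsilon.$$
For $r\ge\varepsilon$, (12) now reads $I(r/2)\le C(\varepsilon/r)^2I(r)+Cr\varepsilon^2$, with $I(r_0)\le C\varepsilon^2$. Halve $r$ as long as $C(\varepsilon/r)^2\le1/4$. Induction gives $I(r)\le C'r\varepsilon^2$ from $r=r_0/2$ down to $r\asymp\varepsilon$. Thus $I(\theta d)\le C\varepsilon^3$, and (14) gives $|\nabla U|\le C(|x_0|+\varepsilon)/\sqrt\varepsilon$. ∎

*Proof of the outer bound.* Normalize so that $\xi_\varphi=0$, and extend $\varphi^1$ to a $C^1$ function on $\mathbb R$. The cubic
$$G=f\,(1-3t^2+2t^3)+\varphi^1(x)(y-h)(1-t)^2$$
is now only $C^1$. Replace $\varphi^1(x)(y-h)$ by $\int_x^{x+y-h}\varphi^1$. The resulting $C^2$ function $\hat G$ has the same four traces. Differentiation gives $|\nabla\hat G_x|\le C\delta^{-1/2}$ and $|(\hat G-G)_{yy}|\le C$.

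Build $g$ from $\hat G$ as in Step 1, and let $P$ be the polynomial of $u$. Test (3) with $u-g-v_P$. The term $(G+K_P)_{yy}$ drops out by Lemma 3(a), so
$$\|\nabla(u-g-v_P)\|_{L^2}\le C(1+\|P\|).$$
Since $|G_{yy}|\le C/\delta$, (8) and the first part of Lemma 4 give
$$c\,\varepsilon^{-1/2}\|P\|^2\le C\varepsilon^{-1/2}\|P\|+C(1+\|P\|)\|P\|.$$
Hence $\|P\|\le C$, and $u$ is bounded in $H^1(\Omega\setminus\Omega_{R/2})$. Apply (S) as in Step 4. ∎
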